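\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\supp}{supp}

\title[Chain graph models and rank-one differences]{Automorphisms of Gaussian chain graph models via rank-one differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

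\begin{document}

\begin{abstract}
Draisma and Zwiernik determined the group of linear transformations that preserve the Gaussian model of a chain graph without flags. We give a short proof of their theorem that uses only linear algebra and inclusion--exclusion. We show that a matrix $vv^\top$ is a difference of two concentration matrices in the model exactly when the support of $v$ consists of a clique and some of its parents. It follows that the group permutes finitely many coordinate subspaces, from which it can be read off. The argument needs no subdeterminants, no Lie theory and no case analysis.
\end{abstract}

\maketitle

\section{Introduction}

The linear symmetries of a Gaussian model govern which estimators are equivariant and which tests are invariant. Draisma, Kuhnt and Zwiernik \cite{DKZ13} found these symmetries for undirected graphical models. Draisma and Zwiernik \cite{DZ15} then found them for chain graphs without flags, a class that also contains all directed acyclic graphs (DAGs). The purpose of this paper is to give an elementary proof of the latter result.

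We consider graphs on $[m]=\{1,\ldots,m\}$ in which two distinct nodes are linked by at most one edge, either an undirected edge $i-j$ or an arrow $i\to j$. A cycle is \emph{semi-directed} if it contains an arrow and can be traversed without going against any arrow. A \emph{chain graph without flags} (NF-CG) has no such cycle and no induced subgraph $i\to j-k$.

Given a NF-CG $\cH$, write $\cL(\cH)$ for the set of matrices $I-\Lambda$ such that $\Lambda_{ij}=0$ unless $i\to j$. Write $\cS^+_\cH$ for the set of symmetric positive definite matrices $\Omega$ such that $\Omega_{ij}=0$ unless $i=j$ or $i-j$. The model of $\cH$ is the set of centred Gaussian distributions with concentration matrix in
\[
\cK(\cH)\;:=\;\{L\Omega L^\top:\ L\in\cL(\cH),\ \Omega\in\cS^+_\cH\}.
\]
If a random vector $X$ has concentration matrix $K$ and $g$ is invertible, then $gX$ has concentration matrix $g\cdot K:=g^{-\top}Kg^{-1}$. The object to be determined is
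\[
G\;:=\;\{g\in\GL_m(\R):\ g\cdot\cK(\cH)\subseteq\cK(\cH)\}.
\]
This set is closed under products. That it is closed under inverses will come out of the proof.

\subsection{The group $G$}

Among the NF-CGs with the same model as $\cH$, exactly one has the most undirected edges (Proposition~\ref{prop:ess}). It is called the \emph{essential graph} and denoted by $\cH^*$. Put
\begin{align*}
N^*(i)&\;:=\;\{i\}\cup\{k:\ i-k\text{ or }i\to k\text{ in }\cH^*\},\\
G^0&\;:=\;\{g\in\GL_m(\R):\ g_{ij}=0\text{ whenever }N^*(i)\not\subseteq N^*(j)\}.
\end{align*}
We identify a permutation $\sigma$ of $[m]$ with the matrix sending $e_i$ to $e_{\sigma(i)}$. Those permutations that preserve the arrows and the undirected edges of $\cH^*$ form the group $\Aut(\cH^*)$.

\begin{thm}[Draisma, Zwiernik \cite{DZ15}]\label{thm:main}
For every NF-CG $\cH$, the set $G$ is a group, $G^0$ is a connected normal subgroup of $G$, and $G=\Aut(\cH^*)\,G^0$.
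\end{thm}

As in \cite{DKZ13}, connectedness refers to the Zariski topology. We also recover the refinement of the theorem to a semidirect product (Corollary~\ref{cor:semi}).

The idea is to replace the nonlinear set $\cK(\cH)$ by the set of vectors
\begin{equation}\label{eq:V}
V\;:=\;\{v\in\R^m\setminus\{0\}:\ vv^\top=K'-K\text{ for some }K,K'\in\cK(\cH)\}.
\end{equation}
Clearly $g^{-\top}V\subseteq V$ for all $g\in G$. It turns out that the indicator function of $V$ is an integer combination of indicator functions of coordinate subspaces, and $g^{-\top}$ has to permute the subspaces that occur. The defining property of $\cH^*$ guarantees that the subspaces which cut out $G^0$ do not cancel from this combination.

\subsection{Relation to earlier work}

The only previous proof known to us is that of \cite{DZ15}. It shows that $G$ is an algebraic group and splits off a permutation matrix by \cite[Proposition~2.5]{DKZ13}, which rests on the conjugacy of maximal tori. It then computes the Lie algebra of $G$. This step requires a combinatorial criterion for the vanishing of subdeterminants of concentration matrices, followed by seven graphical cases, the last of which has four subcases. None of these tools is used here.

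Several of our ingredients have precedents. For a DAG, the supports of the vectors in $V$ are the singletons and the sets on which the \emph{characteristic imset} of Hemmecke, Lindner and Studen\'y \cite{HLS10} equals one. The coefficients of our combination are then, up to sign and two boundary terms, the \emph{standard imset} of Studen\'y \cite{Stu05}. Our non-cancellation statement is modelled on \cite[Lemmas~5.1 and~5.2]{SV09}, which treat essential graphs of DAGs. Those lemmas are applied in \cite[Section~5]{DZ15} to compute $G^0$ once the theorem is known. The undirected case of Lemma~\ref{lem:fam} is noted in \cite[Section~2.1]{DKZ13}. Low-rank differences of concentration matrices are used to analyse interventions in \cite{SSBU22}, and studying a linear map through its effect on rank-one matrices is a classical method for preserver problems. The new point is that the imset can be read from the model through $V$, in a way that is compatible with all linear changes of coordinates.

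\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states two known properties of the essential graph. In Section~\ref{sec:rank} we compute $V$, and in Section~\ref{sec:G} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:ex} gives two examples and a by-product. The appendix reproves the two known properties, so that the paper depends on no outside result about graphical models.

\section{Preliminaries}\label{sec:prelim}

For $A,B\subseteq[m]$ we write $\R^A$ for the span of the $e_i$ with $i\in A$, and $X[A,B]$ for the submatrix of $X$ with rows $A$ and columns $B$. A dot in place of $A$ or $B$ stands for $[m]$. The support of a vector is $\supp v=\{i:v_i\neq0\}$, and $\one_W$ is the indicator function of a set $W\subseteq\R^m$.

\subsection{Components and families}\label{sec:comp}

The \emph{components} of a NF-CG $\cH$ are the connected components of its undirected part. They have two properties.
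\begin{itemize}
\item[(i)] They can be ordered so that every arrow points from an earlier component to a strictly later one. We fix such an order.
\item[(ii)] All nodes of a component $T$ have the same set of parents, denoted by $p(T)$.
\end{itemize}
The first expresses the absence of semi-directed cycles. For the second, let $k\to i-j$. Then $k$ and $j$ are linked because there are no flags, and (i) forces $k\to j$. Conversely, a graph satisfying (i) and (ii) is a NF-CG.

Blocks of matrices will always refer to the ordered components. Every $\Omega\in\cS_\cH^+$ is block diagonal. By (ii), a matrix $L$ belongs to $\cL(\cH)$ if and only if, for every component $T$,
\begin{equation}\label{eq:L}
L[T,T]=I\quad\text{and the columns of }L[\,\cdot\,,T]\text{ lie in }\R^{T\cup p(T)}.
\end{equation}

\begin{defn}
A \emph{clique} is a non-empty set of nodes that are pairwise joined by undirected edges. The set of maximal cliques in a component $T$ is denoted by $\sC(T)$. A \emph{family} is a set of the form $C\cup p(T)$ with $C\in\sC(T)$.
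\end{defn}

\subsection{The essential graph}

The following facts go back to the work of Roverato and Studen\'y on legal merging of components. A direct proof is given in the appendix.

\begin{prop}[\cite{Rov05,Stu04}]\label{prop:ess}
Let $\cH^*$ have the most undirected edges among the NF-CGs with a given model.
\begin{itemize}
\item[(a)] There are no components $T,U$ of $\cH^*$ and clique $B\subseteq T$ with $p(U)=B\cup p(T)$.
\item[(b)] Every NF-CG with this model has the same linked pairs as $\cH^*$ and contains all arrows of $\cH^*$. In particular, $\cH^*$ is unique.
\end{itemize}
\end{prop}

\section{Rank-one differences of concentration matrices}\label{sec:rank}

In this section $\cH$ is any NF-CG and $V$ is the set \eqref{eq:V}.

\begin{defn}
A set $S\subseteq[m]$ is \emph{characteristic} if $S=B\cup P$, where $B$ is a clique in some component $T$ and $P\subseteq p(T)$.
\end{defn}

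Note that $T$ is determined by $S$: it is the last component that meets $S$.

\begin{prop}\label{prop:rank}
A vector $v$ lies in $V$ if and only if $\supp v$ is characteristic.
\end{prop}

\begin{proof}
Let $\supp v=B\cup P$ be as in the definition. Write $v=b+q$ with $b\in\R^B$ and $q\in\R^P$, and pick $a\in B$. The matrix $L:=I+v_a^{-1}qe_a^\top$ lies in $\cL(\cH)$ and satisfies $Lb=v$. Both $I$ and $I+bb^\top$ lie in $\cS^+_\cH$, and
\[
L(I+bb^\top)L^\top-LL^\top=vv^\top.
\]
Hence $v\in V$.

For the converse, decompose $K=L\Omega L^\top\in\cK(\cH)$ as a sum over the components,
\[
K=\sum_TK_T,\qquad K_T:=L[\,\cdot\,,T]\;\Omega[T,T]\;L[\,\cdot\,,T]^\top.
\]
By \eqref{eq:L}, the rows of $K_T$ outside $T\cup p(T)$ vanish, and
\[
K_T[T,T]=\Omega[T,T],\qquad K_T[T,\,\cdot\,]=\Omega[T,T]\;L[\,\cdot\,,T]^\top.
\]
Since $\Omega[T,T]$ is invertible, the rows $K_T[T,\,\cdot\,]$ determine $K_T$. Moreover, for $a\in T$ and $j\neq a$, the $(a,j)$ entry of $K_T$ is zero unless $a-j$ or $j\in p(T)$.

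Now let $K'-K=vv^\top\neq0$, decompose $K'\in\cK(\cH)$ in the same way, and let $T$ be the last component with $K'_T\neq K_T$. The later summands cancel, and the earlier ones vanish in the rows $T$. Therefore
\[
(vv^\top)[T,\,\cdot\,]\;=\;K'_T[T,\,\cdot\,]-K_T[T,\,\cdot\,]\;\neq\;0.
\]
So $B:=T\cap\supp v$ is non-empty. If $a\in B$ and $j\in\supp v\setminus\{a\}$, then $v_av_j\ne0$, and hence $a-j$ or $j\in p(T)$. Thus $B$ is a clique and the rest of $\supp v$ lies in $p(T)$.
\end{proof}

\begin{prop}\label{prop:imset}
There are integers $u(A)$, $A\subseteq[m]$, such that
\begin{equation}\label{eq:u}
\one_V=\sum_{A\subseteq[m]}u(A)\,\one_{\R^A}.
\end{equation}
If $\cH$ is essential, then $u(F)=1$ for every family $F$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rank}, $V$ is the disjoint union, over all components $T$, of the sets $\big(\bigcup_{C\in\sC(T)}\R^{C\cup p(T)}\big)\setminus\R^{p(T)}$. For a non-empty $J\subseteq\sC(T)$, let $C_J$ be the intersection of the cliques in $J$. Inclusion--exclusion gives
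\begin{equation}\label{eq:IE}
\one_V=\sum_T\Big(\sum_{\emptyset\ne J\subseteq\sC(T)}(-1)^{|J|-1}\,\one_{\R^{C_J\cup p(T)}}\;-\;\one_{\R^{p(T)}}\Big),
\end{equation}
and we obtain \eqref{eq:u} by collecting terms.

Let $\cH$ be essential and let $F=C\cup p(T)$ be a family. Every term in \eqref{eq:IE} is indexed by a set $B\cup p(U)$, where $U$ is a component and $B\subseteq U$. Suppose that this set equals $F$. Proposition~\ref{prop:ess}(a) rules out $B=\emptyset$. So $U$ is the last component meeting $F$, which gives $U=T$ and $B=C$. As $C$ is a maximal clique, $C_J=C$ holds only for $J=\{C\}$. Hence exactly one term contributes to $u(F)$, and its coefficient is $1$.
\end{proof}

\section{The group $G$}\label{sec:G}

Both $G$ and $G^0$ depend only on the model, so throughout this section we assume that $\cH=\cH^*$.

\subsection{The subgroup $G^0$}

We first describe $G^0$ as a stabilizer of subspaces.

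\begin{lem}\label{lem:fam}
We have $N^*(i)\subseteq N^*(j)$ if and only if every family containing $i$ contains $j$. Consequently, $G^0$ is the group of all invertible $g$ such that $g^{-\top}\R^F=\R^F$ for every family $F$.
\end{lem}

\begin{proof}
For $C\in\sC(T)$ we have
\[
i\in C\cup p(T)\quad\Longleftrightarrow\quad C\subseteq N^*(i).
\]
Indeed, for $i\in T$ both sides say that $C\cup\{i\}$ is a clique, and for $i\notin T$ both say that $i\in p(T)$. Furthermore, $N^*(i)$ is a union of maximal cliques, namely of those containing $i$ and those in the components $T$ with $i\in p(T)$. So $N^*(i)\subseteq N^*(j)$ if and only if every maximal clique inside $N^*(i)$ is inside $N^*(j)$. This proves the first claim.

Since $g^\top e_i=\sum_jg_{ij}e_j$, it follows that an invertible $g$ lies in $G^0$ exactly when $g^\top$ maps each $\R^F$ into itself, and hence onto itself.
\end{proof}

\begin{lem}\label{lem:lower}
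The group $G^0$ is contained in $G$.
\end{lem}

\begin{proof}
Let $g\in G^0$ and $h:=g^{-\top}$. Each space $\R^{T\cup p(T)}$ is a sum of spaces $\R^F$ with $F$ a family, so $h$ preserves it. In particular $h$ is block upper triangular, and its block diagonal part $D$ is invertible. For $L\in\cL(\cH)$ and $\Omega\in\cS^+_\cH$ we have
\[
g\cdot(L\Omega L^\top)=(hLD^{-1})\,(D\Omega D^\top)\,(hLD^{-1})^\top.
\]
The matrix $hLD^{-1}$ is a product of block upper triangular matrices, so its diagonal blocks are those of $DID^{-1}=I$. Its columns indexed by $T$ lie in $h\R^{T\cup p(T)}=\R^{T\cup p(T)}$. By \eqref{eq:L} it belongs to $\cL(\cH)$.

For $C\in\sC(T)$, the map $h$ sends $\R^C$ into $\R^{C\cup p(T)}$, so $D$ sends $\R^C$ into itself. Now $\Omega$ is a sum of matrices that each vanish outside $C\times C$ for some maximal clique $C$. The same is therefore true of $D\Omega D^\top$, and so this positive definite matrix belongs to $\cS^+_\cH$.
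\end{proof}

\subsection{The component group}

The remaining step is pure linear algebra. Recall that an invertible matrix $h$ has a non-zero term in the expansion of its determinant, that is, a permutation $\sigma$ with $h_{\sigma(i),i}\neq0$ for all $i$.

\begin{lem}\label{lem:perm}
Let $V\subseteq\R^m$ satisfy \eqref{eq:u}, let $h$ be invertible with $hV\subseteq V$, and let $\sigma$ be a permutation with $h_{\sigma(i),i}\ne0$ for all $i$. Then $h\R^A=\R^{\sigma(A)}$ whenever $u(A)\neq0$.
\end{lem}

\begin{proof}
Consider the non-negative function
\[
\one_V-\one_{hV}\;=\;\sum_Au(A)\big(\one_{\R^A}-\one_{h\R^A}\big)\;=\;\sum_Wa_W\one_W,
\]
where in the last sum the terms are collected by distinct subspaces $W$. Since $h$ preserves dimension, the $a_W$ of any given dimension add up to zero.

Suppose that some $a_W$ is non-zero. In the largest dimension where this happens there is a $W$ with $a_W<0$. Every other subspace with a non-zero coefficient meets $W$ in a proper subspace of $W$, and finitely many proper subspaces cannot cover $W$. At a point of $W$ outside all of them the function takes the value $a_W<0$, which is impossible. So all $a_W$ vanish.

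If $u(A)\neq0$, the term $-u(A)\one_{h\R^A}$ must therefore cancel, and so $h\R^A=\R^{A'}$ for some set $A'$ with $|A'|=|A|$. For $i\in A$, the vector $he_i$ lies in $\R^{A'}$ and is non-zero in position $\sigma(i)$. Hence $\sigma(A)\subseteq A'$, and equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a permutation $\sigma$ we have $\sigma\cdot\cK(\cH^*)=\cK(\sigma\cH^*)$, where $\sigma\cH^*$ is the relabelled graph. Thus $\Aut(\cH^*)\subseteq G$. Conversely, a permutation $\sigma\in G$ has finite order, so it maps $\cK(\cH^*)$ onto itself. Then $\sigma\cH^*$ has the same model and the same number of undirected edges as $\cH^*$, and uniqueness of the essential graph gives $\sigma\in\Aut(\cH^*)$.

By Lemma~\ref{lem:lower} we have $\Aut(\cH^*)G^0\subseteq G$. For the opposite inclusion, let $g\in G$. Then $g^{-\top}V\subseteq V$. By Proposition~\ref{prop:imset} and Lemma~\ref{lem:perm}, there is a permutation $\sigma$ such that
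\[
g^{-\top}\R^F=\sigma\R^F\qquad\text{for every family }F.
\]
Put $g_0:=\sigma^{-1}g$. Then $g_0^{-\top}=\sigma^{-1}g^{-\top}$ preserves every $\R^F$, so $g_0\in G^0$ by Lemma~\ref{lem:fam}. Hence $\sigma=gg_0^{-1}$ lies in $G$, and therefore in $\Aut(\cH^*)$. This proves $G=\Aut(\cH^*)G^0$.

Automorphisms preserve the relation $N^*(i)\subseteq N^*(j)$, so they normalize $G^0$. Thus $G$ is a group in which $G^0$ is normal of finite index. Finally, $G^0$ is the set of invertible matrices in a linear space. It is therefore Zariski closed in $\GL_m(\R)$ and irreducible, and so it is the identity component of $G$.
\end{proof}

To remove the overlap between the two factors, write $i\sim j$ if $N^*(i)=N^*(j)$. Automorphisms of $\cH^*$ permute the classes of $\sim$. Let $\Gamma$ be the group of those automorphisms whose restriction to each class is increasing. This is the group denoted by $\ell(\Aut(\widetilde{\cH}^*,c))$ in \cite[Section~4.2]{DZ15}.

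\begin{cor}\label{cor:semi}
We have $G=\Gamma\ltimes G^0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:fam}, two nodes are equivalent exactly when they lie in the same families. So a permutation belongs to $G^0$ if and only if it maps each class to itself, and hence $\Gamma\cap G^0$ is trivial. Any $\sigma\in\Aut(\cH^*)$ factors as $\gamma\pi$, where $\pi$ maps each class to itself and $\gamma$ is increasing on each class. Then $\pi\in G^0$, so $\gamma$ is a permutation in $G$, and thus $\gamma\in\Gamma$.
\end{proof}

\section{Small examples and computation}\label{sec:ex}

In the examples we abbreviate $\one_{\R^A}$ to $\one_A$.

\begin{exmp}
The DAG $1\to2\leftarrow3$ is essential, with families $\{1\}$, $\{3\}$ and $\{1,2,3\}$. The set $V$ consists of the vectors with $v_2\neq0$ and the non-zero multiples of $e_1$ and $e_3$, and
\[
\one_V=\one_{\{1,2,3\}}-\one_{\{1,3\}}+\one_{\{1\}}+\one_{\{3\}}-2\cdot\one_\emptyset.
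\]
For $g\in G$, the map $g^{-\top}$ either preserves the lines $\R e_1$ and $\R e_3$ or exchanges them. These are the two cosets of $G^0$.
\end{exmp}

\begin{exmp}
The DAG $1\to2\to3$ is not essential. Here \eqref{eq:IE} reads
\begin{align*}
\one_V&=(\one_{\{1\}}-\one_\emptyset)+(\one_{\{1,2\}}-\one_{\{1\}})+(\one_{\{2,3\}}-\one_{\{2\}})\\
&=\one_{\{1,2\}}+\one_{\{2,3\}}-\one_{\{2\}}-\one_\emptyset.
\end{align*}
The family $\{1\}$ cancels. The two families that survive are those of the essential graph $1-2-3$.
\end{exmp}

Such cancellations always allow one to find $G^0$ without knowing $\cH^*$. For DAGs, the next statement is proved in \cite[Section~5]{DZ15} in terms of the standard imset.

\begin{cor}
Let $\cH$ be any NF-CG and let $u$ be computed from \eqref{eq:IE}. Then $N^*(i)\subseteq N^*(j)$ if and only if $j$ lies in every set $A$ with $i\in A$ and $u(A)\neq0$.
\end{cor}

\begin{proof}
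The value of \eqref{eq:u} at a vector with support $S$ is $\sum_{A\supseteq S}u(A)$, and these sums determine $u$. So $u$ depends only on $V$, and we may assume that $\cH=\cH^*$. The ``if'' part now follows from Proposition~\ref{prop:imset} and Lemma~\ref{lem:fam}. Conversely, let $N^*(i)\subseteq N^*(j)$ with $i\neq j$. Then $g=I+e_ie_j^\top$ lies in $G^0$, and Lemma~\ref{lem:perm} applies to $h=g^{-\top}$ with $\sigma$ the identity. If $i\in A$ and $u(A)\ne0$, this gives $e_i-e_j=he_i\in\R^A$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:ess}}

The only result used here is Proposition~\ref{prop:rank}, whose proof does not involve the essential graph. Components and parents refer to $\cH^*$ unless we say otherwise.

\subsection*{Part (a)}
Suppose that $p(U)=B\cup p(T)$ for a clique $B\subseteq T$. Let $\cH'$ be obtained from $\cH^*$ by making all arrows from $B$ to $U$ undirected. Then $T\cup U$ is a component of $\cH'$, and all its nodes have parent set $p(T)$. If we give it the position of $T$ in the order, then properties (i) and (ii) of Section~\ref{sec:comp} hold. So $\cH'$ is a NF-CG with more undirected edges than $\cH^*$, and it suffices to show that it has the same model.

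Let $\cZ$ be the group of matrices $I+Y$ with $Y$ vanishing outside $B\times U$. The equality $\cK(\cH^*)=\cK(\cH')$ follows at once from the identities
\[
\cL(\cH^*)=\cL(\cH')\,\cZ,\qquad
\cS^+_{\cH'}=\{Z\Omega Z^\top:\ Z\in\cZ,\ \Omega\in\cS^+_{\cH^*}\}.
\]
For the first, note that the columns of $L\in\cL(\cH^*)$ indexed by $B$ lie in $\R^{B\cup p(T)}=\R^{p(U)}$. Right multiplication by $I+Y$ therefore preserves $\cL(\cH^*)$, and it adds $Y[B,U]$ to the block $L[B,U]$. The set $\cL(\cH')$ is the part of $\cL(\cH^*)$ where this block is zero.

The second identity concerns only the rows and columns in $T\cup U$. By Schur complementation, the positive definite matrices on $T\cup U$ are exactly the products
\[
\begin{bmatrix}I&X\\0&I\end{bmatrix}
\begin{bmatrix}\Omega_1&0\\0&\Omega_2\end{bmatrix}
\begin{bmatrix}I&0\\X^\top&I\end{bmatrix}
=\begin{bmatrix}\Omega_1+X\Omega_2X^\top&X\Omega_2\\ \Omega_2X^\top&\Omega_2\end{bmatrix}
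\]
with $\Omega_1,\Omega_2$ positive definite. The block $X\Omega_2$ vanishes outside the rows $B$ if and only if $X$ does. In that case $X\Omega_2X^\top$ vanishes outside $B\times B$, and inside $B\times B$ no zeros are prescribed. So the product has the zeros prescribed by $\cH'$ exactly when $X$ vanishes outside the rows $B$ and $\Omega_1,\Omega_2$ have the zeros prescribed by $\cH^*$.

\subsection*{Part (b)}
Let $\cH'$ be a NF-CG with the same model as $\cH^*$. By Proposition~\ref{prop:rank} the two graphs have the same characteristic sets. Those with two elements are the linked pairs.

Suppose that some arrow of $\cH^*$ is not an arrow of $\cH'$. Choose one whose head $j$ lies in the earliest possible component $U$, and put $P:=p(U)$. The set $P\cup\{j\}$ is characteristic. Let $T'$ be the last component of $\cH'$ that meets it. If $T'$ were disjoint from $P$, all nodes of $P$ would be parents of $j$ in $\cH'$, contrary to the choice of $j$. So there is a node $k\in P\cap T'$, and $P$ is characteristic as well.

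In $\cH^*$, write $P=B\cup Q$ with $B$ a clique in a component $T$ and $Q\subseteq p(T)$. By (a) there is a node $l\in p(T)\setminus P$. Since $T$ precedes $U$, all arrows of $\cH^*$ into $T$ are arrows of $\cH'$. Hence in $\cH'$ every node of $Q$ has a child in $P$, whereas $k$ has none by the choice of $T'$. So $k\in B$, and $l\to k$ in $\cH'$. Thus $l$ is a parent of $T'$ in $\cH'$, and $P\cup\{j,l\}$ is characteristic. The last component of $\cH^*$ that meets this set is $U$, so $l\in p(U)=P$, a contradiction.

Finally, two graphs with the maximal number of undirected edges have the same linked pairs and contain each other's arrows, so they are equal. \qed

\end{document}
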